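\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\PDO}{$\Psi$DO}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}

\title[Cancellation of singularities at conjugate points]{Cancellation of singularities for the geodesic ray transform on surfaces: a pseudo-differential proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Monard, Stefanov and Uhlmann proved that singularities at conjugate points of a Riemannian surface can cancel in the geodesic X-ray transform $X$. They described the microlocal kernel and deduced that $X$ is unstable. We give a short proof of these results without the calculus of Fourier integral operators. It rests on the fact that $X$, applied after a localized backprojection, is a pseudo-differential operator on the space of geodesics, whether or not there are conjugate points. This takes one change of variables to prove, and it turns the cancellation into one pseudo-differential equation with two unknowns. The results on the attenuated transform follow in the same way.
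\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof that conjugate points make the X-ray transform on a surface unstable, and of the description of its microlocal kernel. For a smooth weight $\kappa$ and a directed unit speed geodesic $\gamma$, the transform is
\begin{equation}\label{X}
Xf(\gamma)=\int \kappa(\gamma(s),\dot\gamma(s))f(\gamma(s))\dd s .
\end{equation}
In the \emph{local problem}, $Xf$ is given near one geodesic $\gamma_0$, and one wants to find the singularities of $f$ conormal to $\gamma_0$. This is possible if $\kappa\ne0$ and there are no conjugate points, because $X^*X$ is then a pseudo-differential operator (\PDO), elliptic at those covectors \cite{Gu,Q,FSU}.

For conjugate points of fold type, Stefanov and Uhlmann \cite{SU12} found a cancellation of finite order. Monard, Stefanov and Uhlmann \cite{MSU} settled the problem for all types. Let $p_1,p_2$ be conjugate, and let $f_1,f_2$ be singular only near suitable conormals at those points. Their theorem says that $X(f_1+f_2)$ is exactly half a derivative smoother than $f_2+F_{21}f_1$, where $F_{21}$ is a Fourier integral operator (FIO) of order zero. Thus any singularity of $f_1$ can be hidden by one of $f_2$.

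In the \emph{global problem}, all geodesics are available, in both directions. It is shown in \cite{MSU} that for an even weight, one pair of conjugate points rules out every Sobolev stability estimate. A positive attenuation restores stability for pairs, but not for triples, of conjugate points.

The proof in \cite{MSU} identifies $X$ as an FIO associated with a local canonical graph. It then uses the calculus of such operators: parametrices, composition, Sobolev continuity and, for general weights, Egorov's theorem. The later accounts known to us \cite{HMS,Z}, and the quantitative instability result in \cite{KRS}, rely on the same calculus. So do the decompositions of $X^*X$ in \cite{HU,C}; see \cite{JR} for a survey.

We avoid that calculus by composing $X$ with the backprojection in the opposite order. Conjugate points spoil $X^*X$ because the pencils of geodesics through two different points can be tangent in the space of geodesics. Nothing similar happens in the opposite order, since two different geodesics are never tangent. Let $B_k$ be the backprojection cut off near $p_k$, where $p_1,\dots,p_N$ are mutually conjugate. Then, microlocally,
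\begin{equation}\label{idea}
X(B_1h_1+\dots+B_Nh_N)=P_1h_1+\dots+P_Nh_N,
\end{equation}
where $P_k$ is a \PDO\ whose principal symbol is a positive multiple of the weight at $p_k$. Conjugate points only add terms to this sum. To cancel a singularity one inverts $P_2$, and the results on weights that are not even become statements about a matrix of \PDO s. The operator $F_{21}$ comes out as a single oscillatory integral, so FIOs enter only through their definition.

The change of variables behind \eqref{idea} is Kuranishi's, see \cite[\S19]{Sh}; Beylkin \cite{B} used this type of argument for generalized Radon transforms. Proposition~\ref{pr_main} below could also be deduced from Guillemin's general theory \cite{Gu}, and its half concerning the usual order of composition is standard \cite{FSU}. Our contribution is to show that this elementary proposition is all that the theorems need. The localization near each $p_k$ follows \cite{MSU}, and the passage from a microlocal kernel to instability is the one in \cite{SU09}.

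Section~\ref{sec2} contains the geometry, and Section~\ref{sec3} the two compositions. In Section~\ref{sec4} we prove the main results of \cite{MSU}, namely Theorem~4.3, Corollary~4.1 and Theorem~4.4 there. Section~\ref{sec5} proves Theorems~5.1 and~5.2 of that paper.

\section{Geodesics near a fixed one and their conjugate points}\label{sec2}

\subsection{Coordinates}
Let $M$ be a compact surface with boundary inside a smooth Riemannian surface $(M_1,g)$, and let $\kappa\in C^\infty(SM_1)$. Fix a unit speed geodesic $\gamma_0:[0,L]\to M_1$ with endpoints outside $M$. It may cross itself, but it must not retrace itself. The distributions $f$ to be recovered are supported in $M$.

Fermi coordinates $x=(t,y)$ along $\gamma_0$ give a local diffeomorphism from a thin strip to $M_1$, and we pull functions back to the strip. The geodesics near $\gamma_0$ are the graphs $y=Y(t,z)$ of the solutions of a second order ODE, with Cauchy data $z=(Y,Y_t)|_{t=0}$ in a small disk $Z$ centered at $0$. We identify a geodesic with its $z$ and write $\nabla$ for the gradient in $z$. Since the flow of an ODE is a diffeomorphism, the map
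\[
(t,z)\longmapsto (x,\theta)=(t,Y,Y_t)
\]
is a diffeomorphism onto its image, and its Jacobian satisfies
\begin{equation}\label{W}
W:=\det(\nabla Y,\nabla Y_t)>0 .
\end{equation}
Let $z(x,\theta)$ be the geodesic through $x$ with slope $\theta$. Formula \eqref{X} now reads
\[
Xf(z)=\int w(t,z)f(t,Y(t,z))\dd t,
\]
where $w$ is $\kappa$ multiplied by the speed of the graph.

\subsection{Conjugate covectors}
For $\tau\in\R^*:=\R\setminus0$, put
\[
\pi_M(t,z,\tau)=(t,Y;-\tau Y_t,\tau)\in T^*M_1,\qquad
\pi_{\cM}(t,z,\tau)=(z,\tau\nabla Y)\in T^*Z .
\]
Both maps are local diffeomorphisms by \eqref{W}. The first one lists the nonzero conormals to our geodesics. It is injective for $z=0$, since $\gamma_0$ does not retrace itself. By compactness, it is injective if $Z$ is small. Hence $\cC=\pi_{\cM}\circ\pi_M^{-1}$ is a well defined local diffeomorphism. Its fibers are described by \cite[Theorem~4.1]{MSU}, which we reprove. Vectors and covectors are identified by the metric.

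\begin{proposition}\label{pr_C}
Let $\xi^1,\xi^2$ be nonzero conormals to $\gamma\in Z$ at $\gamma(s_1),\gamma(s_2)$, where $s_1\neq s_2$. They have the same image under $\cC$ if and only if there is a Jacobi field $J$ with $J(s_k)=0$ and $J'(s_k)=\xi^k$ for $k=1,2$.
\end{proposition}

\begin{proof}
For $e\in T_\gamma Z$, the normal part $I$ of the variation field $(e\cdot\nabla Y)\partial_y$ is a Jacobi field. By \eqref{W}, all normal Jacobi fields arise in this way. The value of $\cC(\gamma(s_k),\xi^k)$ on $e$ is $\langle\xi^k,I(s_k)\rangle$. Let $J$ be the Jacobi field with $J(s_1)=0$ and $J'(s_1)=\xi^1$. The Wronskian is constant, so
\[
\langle\xi^1,I(s_1)\rangle=\langle J'(s_2),I(s_2)\rangle-\langle J(s_2),I'(s_2)\rangle .
\]
The right side equals $\langle\xi^2,I(s_2)\rangle$ for all $I$ exactly when $J(s_2)=0$ and $J'(s_2)=\xi^2$.
\end{proof}

In particular, the fibers of $\cC$ are finite.

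\section{The X-ray transform composed with a backprojection}\label{sec3}

\subsection{Standard facts}
A distribution is $H^s$ at a covector if it differs from an $H^s$ distribution by one whose wave front set misses that covector. It belongs to $H^s(V)$ if this holds at every point of the open conic set $V$. We write $u\equiv v$ when $u-v$ is smooth.

We use the basic calculus of classical \PDO s: definition by amplitudes, Sobolev continuity, and microlocal parametrices of elliptic operators and square systems \cite[\S18.1]{H3}. We also use the following two facts.

(i) If the wave front set of a kernel $K$ contains no point at which either covector vanishes, then the operator preserves smoothness, extends to $\mathcal E'$, and $\WF(Ku)\subset\WF'(K)\circ\WF(u)$ \cite[\S8.2]{H1}.

(ii) Let $Q$ be a properly supported classical \PDO\ of order $m$ with principal symbol $q$. If $\psi$ is real, $\mathrm d\psi\ne0$ and $a\in C_0^\infty$, then $e^{-i\tau\psi}Q(ae^{i\tau\psi})$ is a classical symbol of order $m$ in $\tau$ with leading term $q(z,\tau\,\mathrm d\psi)a$. Here $a$ and $\psi$ may depend smoothly on parameters \cite[\S18]{Sh}. This is needed only to recognize $F_{21}$ as an FIO.

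\subsection{The two compositions}
For smooth compactly supported $a(t,z)$ and $b(t,z)$, put
\[
X_af(z)=\int a(t,z)f(t,Y(t,z))\dd t,\qquad
B_bh(x)=\int b(t,z(x,\theta))\,h(z(x,\theta))\dd\theta .
\]
The kernel of $X_a$ is $a\,\delta(Y(t,z)-y)$. Since $\mathrm dy\dd\theta=W\dd z$ for fixed $t$, the backprojection $B_b$ is the transpose of $X_{bW}$. The wave front set of $\delta(Y-y)$ is the conormal bundle of $\{y=Y\}$. Writing $\Lambda_a=\supp a\times\R^*$, we therefore get from (i)
\begin{equation}\label{WF}
\begin{split}
\WF(X_af)&\subset\pi_{\cM}\big(\Lambda_a\cap\pi_M^{-1}\WF(f)\big),\\
\WF(B_bh)&\subset\pi_M\big(\Lambda_b\cap\pi_{\cM}^{-1}\WF(h)\big).
\end{split}
\end{equation}
The first inclusion also applies to $X=X_w$, as it is local in $z$ and $\supp f$ avoids the ends of the geodesics.

\begin{proposition}\label{pr_main}
Let $O$ be a small enough neighborhood of $(t_0,0)$, where $0<t_0<L$. Then $\pi_{\cM}$ is injective on $O\times\R^*$, and the following holds for all $a,b\in C_0^\infty(O)$.

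(a) $X_aB_b$ and $B_bX_a$ are classical \PDO s of order $-1$. Their principal symbols equal $2\pi (ab)(t,z)/|\tau|$ at $\pi_{\cM}(t,z,\tau)$ and at $\pi_M(t,z,\tau)$, respectively, for $(t,z)\in O$.

(b) $X_a$ and $B_b$ are bounded from $H^s$ to $H^{s+1/2}$ for all $s$. They also gain half a derivative microlocally, between the covectors $\pi_M(\lambda)$ and $\pi_{\cM}(\lambda)$, for each $\lambda\in O\times\R^*$.
\end{proposition}

\begin{proof}
(a) The integrals below are oscillatory, and the changes of variables are justified by inserting a cutoff in $\tau$ that tends to $1$. The kernel of $X_aB_b$ is
\[
\frac1{2\pi}\iint e^{i\tau(Y(t,z)-Y(t,z'))}a(t,z)\,(bW)(t,z')\dd\tau\dd t .
\]
Write $Y(t,z)-Y(t,z')=(z-z')\cdot G(t,z,z')$, where $G$ is the average of $\nabla Y(t,\cdot)$ over the segment from $z'$ to $z$. Suppose that $t$ lies in a short interval and $z,z'$ in a small disk. Then $G$ stays in a narrow sector and $\det(G,G_t)>0$ by \eqref{W}, so $G$ turns monotonically with $t$. Hence $(t,\tau)\mapsto\zeta=\tau G$ is a diffeomorphism onto an open double sector. For $z=z'$, this is the injectivity of $\pi_{\cM}$. The kernel becomes
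\[
\frac1{(2\pi)^2}\int e^{i(z-z')\cdot\zeta}\;\frac{2\pi\,a(t,z)\,(bW)(t,z')}{|\tau|\det(G,G_t)}\dd\zeta .
\]
The amplitude, extended by zero, is smooth for $\zeta\neq0$ and homogeneous of degree $-1$. The region $|\zeta|\le1$ contributes a smooth kernel. For $z=z'$, the amplitude is $2\pi ab/|\tau|$, as claimed.

The kernel of $B_bX_a$ at $x=(t,y)$, $x'=(t',y')$ is
\begin{equation}\label{BX}
\frac1{2\pi}\iint e^{i\tau(Y(t',z)-y')}\,b(t,z)\,a(t',z)\dd\tau\dd\theta,\qquad z=z(x,\theta).
\end{equation}
Let $m(x,t',\theta)$ be the average slope of the geodesic $z(x,\theta)$ between $t$ and $t'$. The phase is then $(x-x')\cdot\xi$, with $\xi=\tau(-m,1)$. For $t'=t$ we have $m=\theta$. Thus $m_\theta>0$ on a small box in the variables $(x,t',\theta)$, and this box contains the support of the integrand if $O$ is small. Passing from $(\theta,\tau)$ to $\xi$ gives a \PDO\ with amplitude $2\pi b(t,z)a(t',z)/(|\tau|m_\theta)$, which proves (a).

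(b) By (a), $X_a^*X_a$ and $B_b^*B_b$ have order $-1$. So $X_a$ and $B_b$ are bounded from $H^{-1/2}$ to $L^2$. Differentiation under the integral sign gives
\[
\partial_{z_i}X_af=X_{\partial_{z_i}a}f+X_{a\partial_{z_i}Y}\,\partial_yf,
\]
and a formula of the same kind for $B_b$. By induction, both families are bounded from $H^{j-1/2}$ to $H^j$ for $j=0,1,2,\dots$. They are transposes of each other, so they are also bounded from $H^{-j}$ to $H^{1/2-j}$. Interpolation gives all $s$. The microlocal statement follows from this, \eqref{WF}, and the injectivity of $\pi_M$ and $\pi_{\cM}$ on $O\times\R^*$.
\end{proof}

\section{The microlocal kernel and instability}\label{sec4}

\subsection{The local problem}
Let $(p_k,\xi^k)=\pi_M(t_k,0,\tau_k)$, $k=1,\dots,N$, be distinct covectors over $M$ with the same image $(\gamma_0,\Gamma)$ under $\cC$. By Proposition~\ref{pr_C}, such covectors exist over any $N$ mutually conjugate points. Put $v_k=\dot\gamma_0(t_k)$.

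Choose small disjoint neighborhoods $O_k=I_k\times D$ of $(t_k,0)$ as in Proposition~\ref{pr_main}, and $\chi_k\in C_0^\infty(O_k)$ equal to $1$ near $(t_k,0)$. Set
\[
X_k=X_{\chi_kw},\qquad B_k=B_{\chi_k},\qquad P_k=X_kB_k .
\]
We regard $B_kh$ as a distribution on $M_1$ supported close to $p_k$.

The restriction $\cC_k$ of $\cC$ to $\pi_M(O_k\times\R^*)$ is a diffeomorphism onto its image. Let $\cV$ be a small open conic neighborhood of $(\gamma_0,\Gamma)$, or of the two points $(\gamma_0,\pm\Gamma)$, and let $V^k=\cC_k^{-1}(\cV)$. We take $\cV$ so small that $\chi_k=1$ on $\pi_M^{-1}(V^k)$. The sets $V^k$ are disjoint, and $\cC_{21}=\cC_2^{-1}\circ\cC_1$ maps $V^1$ diffeomorphically onto $V^2$. It is described geometrically by Proposition~\ref{pr_C}.

Now \eqref{WF} gives
\begin{equation}\label{loc}
\begin{aligned}
\WF(f)\subset V^k&\ \Longrightarrow\ \WF(Xf)\subset\cV\ \text{ and }\ Xf\equiv X_kf,\\
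\WF(h)\subset\cV\ \,&\ \Longrightarrow\ \WF(B_kh)\subset V^k\ \text{ and }\ XB_kh\equiv P_kh .
\end{aligned}
\end{equation}
This is \eqref{idea}. By Proposition~\ref{pr_main}, $P_k$ is a \PDO\ with principal symbol $2\pi\kappa(p_k,v_k)/|\tau_k|$ at $(\gamma_0,\Gamma)$.

\begin{theorem}\label{thm_cancel}
Let $p_1,p_2$ be interior points of $M$, let $\kappa(p_2,v_2)\neq0$, and let $\cV$ be small enough. There is an FIO $F_{21}$ of order zero, associated with the graph of $\cC_{21}$, such that for every $s\in\R$ and all $f_k\in\mathcal E'(M)$ with $\WF(f_k)\subset V^k$,
\[
X(f_1+f_2)\in H^s(\cV)\quad\Longleftrightarrow\quad f_2+F_{21}f_1\in H^{s-1/2}(V^2).
\]
It is elliptic at $(p_1,\xi^1)$ if and only if $\kappa(p_1,v_1)\neq0$.
\end{theorem}

\begin{proof}
The \PDO\ $P_2$ is elliptic near the closure of $\cV$. Let $Q$ be a properly supported parametrix there, of order $1$, and put
\[
F_{21}=B_2QX_1 .
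\]
By \eqref{loc}, $\WF(F_{21}f_1)\subset V^2$ and
\begin{equation}\label{key}
XF_{21}f_1\equiv P_2QX_1f_1\equiv Xf_1 .
\end{equation}
Hence $u=f_2+F_{21}f_1$ satisfies $X(f_1+f_2)\equiv Xu\equiv X_2u$. By Proposition~\ref{pr_main}(b),
\[
u\in H^{s-1/2}(V^2)\ \Longrightarrow\ X_2u\in H^s(\cV)\ \Longrightarrow\ B_2X_2u\in H^{s+1/2}(V^2).
\]
The last condition implies the first, because $B_2X_2$ is a \PDO\ of order $-1$, elliptic in $V^2$. This proves the equivalence.

It remains to look at the kernel of $F_{21}$. By (ii), $Q$ maps $e^{i\tau Y(t',z)}(\chi_1w)(t',z)$ to $e^{i\tau Y(t',z)}c(t',z,\tau)$, where $c$ is a symbol of order $1$ with leading term $q(z,\tau\nabla Y)\chi_1w$. As in \eqref{BX}, the kernel is therefore
\begin{equation}\label{F}
\frac1{2\pi}\iint e^{i\varphi}\chi_2(t,z)\,c(t',z,\tau)\dd\tau\dd\theta,\qquad
\varphi=\tau\big(Y(t',z)-y'\big),\quad z=z(x,\theta).
\end{equation}
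In the fiber variables $(\tau,\tau\theta)$, the phase is homogeneous of degree $1$ and the amplitude has order $0$. The critical set is given by
\begin{equation}\label{crit}
Y(t',z)-y'=0,\qquad z_\theta\cdot\nabla Y(t',z)=0 .
\end{equation}
The Jacobian of these two functions in $(y',t')$ is triangular, with diagonal entries $-1$ and $z_\theta\cdot\nabla Y_t(t',z)$. The latter is nonzero by \eqref{W} and \eqref{crit}, since $z_\theta\ne0$. So $\varphi$ is nondegenerate, and \eqref{F} is by definition an FIO of order zero \cite{H71}.

Differentiating $Y(t,z(x,\theta))=y$, we find
\[
z_\theta\cdot\nabla Y(t,z)=0,\qquad z_t\cdot\nabla Y(t,z)=-\theta,\qquad z_y\cdot\nabla Y(t,z)=1 .
\]
The second equation in \eqref{crit} thus says that $\tau\nabla Y(t',z)=\tilde\tau\nabla Y(t,z)$ for some $\tilde\tau\neq0$, that is, $\pi_{\cM}(t',z,\tau)=\pi_{\cM}(t,z,\tilde\tau)$. On the critical set we then have
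\[
(x',-\varphi_{x'})=\pi_M(t',z,\tau),\qquad (x,\varphi_x)=\pi_M(t,z,\tilde\tau).
\]
So the canonical relation is the graph of $\cC_{21}$. Over $V^1$, the leading amplitude is a nonzero multiple of $w(t',z)$, which gives the statement on ellipticity.
\end{proof}

Taking $f_2=-F_{21}f_1$ in \eqref{key}, we obtain a cancellation of infinite order.

\begin{corollary}\label{cor}
Under the same assumptions, for every $f_1\in\mathcal E'(M)$ with $\WF(f_1)\subset V^1$ there is $f_2\in\mathcal E'(M)$ with $\WF(f_2)\subset V^2$ such that $X(f_1+f_2)\in C^\infty(Z)$.
\end{corollary}

\subsection{The global problem}
Let $M$ now be non-trapping; it need not be convex. As is implicit in \cite{MSU}, the directed geodesics through a neighborhood of $M$ are taken to form a manifold $\cM$ with charts $Z$ as in Section~\ref{sec2}, each geodesic meeting $M$ only for $0<t<L$. Then $Xf$ is supported in a fixed compact subset of $\cM$. Sobolev norms on $\cM$ are defined by a fixed atlas, and on an open subset $\cM_0$ by restriction.

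\begin{theorem}\label{thm_global}
Let $\cM_0\subset\cM$ be open.

(a) Assume that $\kappa$ has no zeros, that every covector in $T^*M\setminus0$ is conormal to a geodesic in $\cM_0$, and that no geodesic in $\cM_0$ has a pair of conjugate points in $M$. Then for all $s$, $s'$ and all $f$ supported in $M$,
\begin{equation}\label{stab}
\|f\|_{H^{s-1/2}(M_1)}\le C\|Xf\|_{H^s(\cM_0)}+C\|f\|_{H^{s'}(M_1)} .
\end{equation}
The last term can be dropped if $f\mapsto Xf|_{\cM_0}$ is injective on the smooth functions supported in $M$.

(b) Assume that $\kappa(x,v)=\kappa(x,-v)$, and that some geodesic has a pair of conjugate points in the interior of $M$. Then there are no $s_1>s_3$, $s_2$ and $C$ such that
\begin{equation}\label{unstab}
\|f\|_{H^{s_1}(M_1)}\le C\|Xf\|_{H^{s_2}(\cM_0)}+C\|f\|_{H^{s_3}(M_1)}
\end{equation}
for all smooth $f$ supported in the interior of $M$.
\end{theorem}

\begin{remark}
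The conditions $\kappa\neq0$ in (a) and $s_1>s_3$ in (b) are tacit in \cite[Theorem~4.4]{MSU}. Neither can simply be omitted. In (b), the weight is allowed to vanish.
\end{remark}

\begin{proof}
(a) Let $Xf\in H^s(\cM_0)$. Given $(p_1,\xi^1)\in T^*M\setminus0$, choose $\gamma_0\in\cM_0$ conormal to it. By Proposition~\ref{pr_C}, no other covector over $M$ has the same image $(\gamma_0,\Gamma)$. By \eqref{WF}, $Xf-X_1f$ is smooth at $(\gamma_0,\Gamma)$. Hence $B_1X_1f$ is $H^{s+1/2}$ at $(p_1,\xi^1)$, and $f$ is $H^{s-1/2}$ there by ellipticity. Thus $f\in H^{s-1/2}$. The closed graph theorem, applied to the Banach space normed by the right side of \eqref{stab}, gives the estimate.

Suppose that the last term cannot be dropped. Take $f_j$ of norm $1$ in $H^{s-1/2}$ with $Xf_j\to0$ in $H^s(\cM_0)$, and fix $s'<s-1/2$. A subsequence converges in $H^{s'}$, hence in $H^{s-1/2}$ by \eqref{stab}. Its limit $f\ne0$ has $Xf=0$ on $\cM_0$, and is smooth by the previous paragraph. So injectivity fails.

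(b) Let $p_1,p_2$ be the conjugate points. If $\kappa$ vanishes identically near $(p_1,v_1)$, put $F=0$. Otherwise, move the pair slightly, using the diffeomorphism $\cC_{21}$, and exchange the indices to get $\kappa(p_2,v_2)\ne0$; then put $F=F_{21}$. In both cases, $X(f_1-Ff_1)$ is smooth on $Z$ whenever $\WF(f_1)\subset V^1$.

Let $A$ be a \PDO\ of order $0$, elliptic at $(p_1,\xi^1)$, with microsupport in $V^1$ and kernel supported near $(p_1,p_1)$. Put $T=(\Id-F)A$. By Proposition~\ref{pr_main}(b), $T$ is bounded on every $H^s$. For any $f$, the distribution $Tf$ is supported in the interior of $M$, and $XTf$ is smooth on $Z$. It is smooth on the reversed geodesics because $\kappa$ is even. It is smooth on the rest of $\cM$ by \eqref{WF}, because no other geodesic is conormal to a covector in $\WF(Tf)$. By the closed graph theorem, $XT$ is bounded from $H^{s_3}$ to $H^{s_2}(\cM_0)$.

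If \eqref{unstab} held, we would get $\|Tf\|_{H^{s_1}}\le C\|f\|_{H^{s_3}}$ for smooth $f$, and by density $T$ would map $H^{s_3}$ into $H^{s_1}$. But $Tf-Af$ is smooth in $V^1$. Every $f\in H^{s_3}$ would then be $H^{s_1}$ at $(p_1,\xi^1)$, which is false for $s_1>s_3$.
\end{proof}

\section{Weights that are not even. Attenuation}\label{sec5}

\subsection{Using both directions}
Let $X^\pm$ be the transforms near $\gamma_0$ with the weights $\kappa(x,\pm v)$. Together they give $Xf$ near $\gamma_0$ and near its reverse. Define $X_k^\pm$ and $P_k^\pm=X_k^\pm B_k$ as before. At $(\gamma_0,\Gamma)$, the $k$-th column of the $2\times N$ matrix $(P_k^\pm)$ has principal symbol
\[
\frac{2\pi}{|\tau_k|}\begin{pmatrix}\kappa(p_k,v_k)\\ \kappa(p_k,-v_k)\end{pmatrix}.
\]
The columns $k$ and $l$ therefore form an elliptic system there exactly when
\begin{equation}\label{det}
\kappa(p_k,v_k)\,\kappa(p_l,-v_l)\neq\kappa(p_l,v_l)\,\kappa(p_k,-v_k).
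\end{equation}

\begin{theorem}\label{thm_two}
Assume \eqref{det} for $k=1$, $l=2$, and let $\cV$ be small enough. If $\WF(f_k)\subset V^k$ and $X^\pm(f_1+f_2)\in H^s(\cV)$ for both signs, then $f_k\in H^{s-1/2}(V^k)$ for $k=1,2$.
\end{theorem}

\begin{proof}
We show that for any $f$, and any point of $\cV$,
\begin{equation}\label{point}
\begin{gathered}
\text{if $X_1^\pm f+X_2^\pm f$ is $H^s$ at that point for both signs,}\\
\text{then $f$ is $H^{s-1/2}$ at its preimages in $V^1$ and $V^2$.}
\end{gathered}
\end{equation}
The theorem is the case $f=f_1+f_2$. The \PDO\ $B_kX_{\chi_k}$ is elliptic in $V^k$. Let $R_k$ be a parametrix and put $h_k=X_{\chi_k}R_kf$. Then $f-B_kh_k$ is smooth in $V^k$, so $X_k^\pm f-P_k^\pm h_k$ is smooth in $\cV$ by \eqref{WF}. Hence $P_1^\pm h_1+P_2^\pm h_2$ is $H^s$ at the given point. This system is elliptic of order $-1$, so $h_1$ and $h_2$ are $H^{s-1}$ there. Applying $B_k$ proves \eqref{point}.
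\end{proof}

\subsection{Positive attenuation}
For the attenuated transform, $\kappa$ is smooth and positive, and the derivative of $\log\kappa$ along the geodesic flow is the attenuation $\sigma\geq0$. Assume that $\sigma>0$ over $M$. For $t_k<t_l$ we then have
\[
\kappa(p_k,v_k)<\kappa(p_l,v_l),\qquad \kappa(p_l,-v_l)<\kappa(p_k,-v_k).
\]
So \eqref{det} holds for every pair.

\begin{theorem}
Let $X$ be such an attenuated transform, with $M$ as in Theorem~\ref{thm_global} and $\cM_0=\cM$.

(a) If no geodesic has three mutually conjugate points in $M$, then the conclusions of Theorem~\ref{thm_global}(a) hold.

(b) If some geodesic has three mutually conjugate points in the interior of $M$, then the conclusion of Theorem~\ref{thm_global}(b) holds.
\end{theorem}

\begin{proof}
(a) A covector $(\gamma_0,\Gamma)$ has at most two preimages over $M$. The case of one was treated in Theorem~\ref{thm_global}(a). If there are two, then $X^\pm f-X_1^\pm f-X_2^\pm f$ is smooth at $(\gamma_0,\Gamma)$ by \eqref{WF}, and \eqref{point} applies. Thus $Xf\in H^s$ implies $f\in H^{s-1/2}$, and the estimates follow as before.

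(b) Let $\mathbf Q$ be a parametrix in $\cV$ of the system formed by the columns $2$ and $3$, and put
\[
F=\begin{pmatrix}B_2&B_3\end{pmatrix}\mathbf Q\begin{pmatrix}X_1^+\\X_1^-\end{pmatrix}.
\]
If $\WF(f_1)\subset V^1$, then by \eqref{loc}, $\WF(Ff_1)\subset V^2\cup V^3$ and $X^\pm(f_1-Ff_1)$ is smooth on $Z$ for both signs. The proof of Theorem~\ref{thm_global}(b) used the evenness of $\kappa$ only to get smoothness on the reversed geodesics, so it applies with this $F$.
\end{proof}

\end{document}
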